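\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rmk}[Lem]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathfrak E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\papp}{\psi_{app}}
\newcommand{\pint}{\psi^{int}}
\newcommand{\psig}{\psi^{\Sigma}}

\title[Degenerate Munk layers]{Degenerate boundary layers of the Munk
equation:\\ a short proof of the approximation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $\p_x\psi-\E\Delta^2\psi=\tau$ in a smooth basin as
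$\E\to0$, when the forcing does not vanish near the points where the coast is
horizontal. Dalibard and Saint-Raymond proved that $\psi$ is approximated by
the sum of a Sverdrup flow, of lateral layers of width $\E^{1/3}$, and of
horizontal layers of width $\E^{1/4}$, some of which detach from the coast. We
give a short proof of their theorem, islands included. It needs only two of
their four geometric assumptions.

All the horizontal layers at a given latitude come from one parabolic equation
with constant coefficients. By duality, its solution is a limit of smooth
profiles that vanish near the degenerate points. For such profiles,
multiplication by the classical Munk factor enforces the remaining boundary
conditions, and no transition between layers has to be constructed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
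\section{Introduction}

A boundary layer expansion breaks down where the boundary is tangent to the
characteristics of the limit equation. The predicted width of the layer blows
up there, and the limit solution loses regularity. For the Munk model of ocean
circulation, Dalibard and Saint-Raymond \cite{DSR} justified an expansion that
remains valid across such points. Our aim is to prove their main result
\cite[Theorem~2]{DSR} by a much shorter argument. No statement of \cite{DSR}
is used in the proof.

\subsection{The Munk problem}
In a bounded, simply connected domain $\Om\subset\R^2$, the problem is
\begin{equation}\label{M}
L\psi:=\p_x\psi-\E\Delta^2\psi=\tau\quad\text{in }\Om,\qquad
\psi=\p_n\psi=0\quad\text{on }\p\Om .
\end{equation}
The boundary conditions for a basin with islands are given in
paragraph~\ref{ssec:islands}. Throughout, $\E$ is small and
\[
\eps:=\E^{1/4}.
\]

\subsubsection{Earlier work}
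The western layer, of width $\E^{1/3}$, goes back to Munk \cite{Mu}.
Desjardins and Grenier \cite{DG} justified it for forcings that vanish near the
northern and southern ends of the basin. Convergence to the Sverdrup flow was
studied by Bresch and Colin \cite{BC} and, with islands, in \cite{BGR}.
Horizontal coasts carry thicker layers of parabolic type, which de~Ruijter
\cite{dR} derived formally. Their analogues for second order equations are
treated in \cite{EJ,JT}. The recent paper \cite{DGe} deals with stratification
and topography over a plane boundary. For a general forcing in a smooth basin,
the only justification of the full expansion that we know is \cite{DSR}.

\subsubsection{Treatment of the degeneracy}
In \cite{DSR} the forcing is truncated near the tangency points, at carefully
tuned logarithmic scales. The parabolic layers are continued along the curved
coast, which calls for regularity, moment and extinction estimates for an
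equation with singular coefficients. The detached layers and the East coast
have constructions and correctors of their own. We replace these steps by three
observations.
\begin{itemize}
\item If only $y$ is magnified, by the factor $1/\eps$, curved coasts become
vertical walls. The North, South and detached layers then solve a single
equation with constant coefficients on a union of strips.
\item The remainder has to be $o(\eps^{1/2})$, and $\eps^{1/2}$ is exactly the
size of these layers. So their profile need only be approximated in its energy
space. This can be done with smooth profiles vanishing near all corners
(Lemma~\ref{lem:dense}).
\item The resulting function vanishes where the lateral layers degenerate. One
multiplication then restores the boundary conditions on the East and West
coasts together (Proposition~\ref{prop:lat}).
\end{itemize}
Several ingredients are borrowed. The form of the expansion, the notion of
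admissible remainder and the test functions for islands come from \cite{DSR}.
The weighted estimate below is the one used there, following \cite{BC}. Writing
the western layer as a product is classical \cite{Pe}, and so is the use of
Hardy's inequality on boundary layer errors (compare \cite{Ka}).

\subsubsection{Stability}
Norms without a subscript are those of $L^2(\Om)$. For $v\in H^2(\Om)$ and
$f\in H^{-2}(\Om)$ set
\[
\|v\|_\eps^2:=\|v\|^2+\eps^4\|D^2v\|^2,\qquad
\|f\|_*:=\sup\{\langle f,v\rangle:\ v\in H^2_0(\Om),\ \|v\|_\eps\le1\}.
\]
Since $\Om$ will be smooth, interpolation gives
\begin{equation}\label{interp}
\eps\|\nabla v\|\le C\|v\|_\eps\qquad\text{for all }v\in H^2(\Om).
\end{equation}

\begin{Def}
A remainder is \emph{admissible} if it can be written $f_1+f_2$ with
$\|f_1\|_{L^2}=o(\E^{1/8})$ and $\|f_2\|_{H^{-2}}=o(\E^{5/8})$.
\end{Def}

\begin{Lem}\label{lem:stab}
The operator $L$ maps $H^2_0(\Om)$ onto $H^{-2}(\Om)$, and
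$\|v\|_\eps\le C\|Lv\|_*$ for $v\in H^2_0(\Om)$. If
$\|f\|_*=o(\eps^{1/2})$, then $f$ is admissible.
\end{Lem}

\begin{proof}
On $H^2_0$ we have $\|\Delta v\|=\|D^2v\|$ and
$-\langle Lv,v\rangle=\E\|\Delta v\|^2$, so $L$ is onto by the Lax--Milgram
lemma. Next,
\[
-\langle Lv,e^xv\rangle=\frac12\int e^xv^2+\eps^4\int e^x(\Delta v)^2
+\eps^4\int e^x\Delta v\,(2\p_xv+v).
\]
By \eqref{interp}, the last term is $O(\eps\|v\|_\eps^2)$ and
$\|e^xv\|_\eps\le C\|v\|_\eps$. This proves the estimate. Finally, the Riesz
theorem gives $f=v+\eps^4\Delta^2v$ with $v\in H^2_0$ and
$\|v\|_\eps=\|f\|_*$. The first term is at most $\|f\|_*$ in $L^2$, and the
second is at most $C\eps^2\|f\|_*$ in $H^{-2}$.
\end{proof}

\subsection{Geometric setting}

\subsubsection{Assumptions on the coast}
Let $s$ be the arc length on $\p\Om$, let $n=(\cos\theta,\sin\theta)$ be the
outer normal, and put
\[
\gamma:=|\cos\theta|,\quad\Gamma_E:=\{\cos\theta>0\},\quad
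\Gamma_W:=\{\cos\theta<0\},\quad\Gamma_{N,S}:=\{\cos\theta=0\}.
\]
We assume the following. The sign $\asymp$ means that the ratio stays between
two positive constants.
\begin{itemize}
\item[(H1)] $\Om$ is bounded, connected and of class $C^4$.
\item[(H2)] $\Gamma_{N,S}$ is a finite union of points and segments. Near each
end of each arc of $\Gamma_E\cup\Gamma_W$, with $t$ the arc length from that
end, either
\[
\gamma\asymp t^q,\quad|\theta'|\le Ct^{q-1}\qquad\text{or}\qquad
\gamma\asymp e^{-\alpha/t},\quad|\theta'|\le Ct^{-2}e^{-\alpha/t},
\]
for some $q\ge1$ or $\alpha>0$.
\end{itemize}
These conditions are among the assumptions of \cite{DSR}. The further
assumptions (H3) and (H4) made there are not needed.

The ordinates $y_j$ of the points of $\Gamma_{N,S}$ are the \emph{critical
latitudes}. There are finitely many, and we set
\[
\delta=\delta(y):=\min_j|y-y_j|.
\]
The rates in (H2) are used only through the next lemma.

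\begin{Lem}\label{lem:geom}
On $\Gamma_E\cup\Gamma_W$ we have $\delta\le C\gamma$ and
$\delta|\theta'|\le C\gamma^2$. Moreover $\delta/\gamma\to0$ uniformly as
$\delta\to0$.
\end{Lem}

\begin{proof}
Near the end of an arc, $\delta=\int_0^t\gamma$. Hence $\delta\asymp t\gamma$
in the first case of (H2), and $\delta\asymp t^2\gamma$ in the second. Away
from the ends, $\gamma$ is bounded below.
\end{proof}

\subsubsection{The Sverdrup flow and its singular lines}
For $(x,y)\in\Om$, let $(x_E,y)$ be the first point of $\p\Om$ due east. The
Sverdrup flow is
\begin{equation}\label{sverdrup}
\psi^0(x,y):=-\int_x^{x_E}\tau(x',y)\,dx'.
\end{equation}
Let $\Sigma$ be the closure of the set where $x_E$ is discontinuous. It
consists of the horizontal segments that separate the regions lying due west of
different components of $\overline{\Gamma_E}$, so it is the set called $\Sigma$
in \cite{DSR}.

Between two consecutive critical latitudes, $\p\Om$ is a finite union of
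disjoint graphs over the $y$ axis. Therefore $\Om\cap\{\delta>0\}$ has finitely
many components, which we call \emph{cells}. Each has the form
\[
Q=\{y_j<y<y_{j+1},\ x_W(y)<x<x_E(y)\}.
\]
The functions $x_W,x_E$ have limits at $y_j$ and $y_{j+1}$, because $\p\Om$ has
finite length. We have $|x_E'|\le1/\gamma$ and $|x_E''|=|\theta'|/\gamma^3$, so
Lemma~\ref{lem:geom} gives
$\delta|x_E'|+\delta^2|x_E''|\le C\delta/\gamma$. For
$\tau\in C^2(\overline\Om)$, differentiating \eqref{sverdrup} in each cell now
yields
\begin{equation}\label{est:psi0}
|\psi^0|+|\p_x\psi^0|\le C,\qquad
\delta|\nabla\psi^0|+\delta^2|D^2\psi^0|\le\omega(\delta),
\end{equation}
where $\omega$ is bounded and nondecreasing, and $\omega(0+)=0$.

\subsubsection{Basins with islands}\label{ssec:islands}
In general $\p\Om$ consists of an outer curve $C_1$ and of the coasts
$C_2,\dots,C_K$ of the islands. With $\tau=\operatorname{curl}\cT$ and $c_1=0$,
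one looks for $\psi$ and $c=(c_2,\dots,c_K)$ such that
\begin{gather}
L\psi=\tau\ \text{ in }\Om,\qquad
\psi=c_i,\quad\p_n\psi=0\ \text{ on }C_i\quad(1\le i\le K),\label{Mi}\\
\E\int_{C_i}\p_n\Delta\psi=\int_{C_i}\cT^\perp\cdot n\qquad(2\le i\le K).
\label{compat}
\end{gather}
Let $\psi^0[c]$ be the function \eqref{sverdrup} plus the constant $c_i$ of the
curve that contains $(x_E,y)$. Fix smooth functions $g_i$ equal to $1$ near
$C_i$ and to $0$ near the other curves, and put $g_c=\sum_{i\ge2}c_ig_i$. The
limit $\bar c$ of the constants will be given by a form of Godfrey's island
rule \cite{Go}:
\begin{equation}\label{rule}
\int_\Om\psi^0[\bar c]\,\p_xg_i=\beta_i:=-\int_\Om\tau g_i
-\int_{C_i}\cT^\perp\cdot n\qquad(2\le i\le K).
\end{equation}

\begin{Lem}\label{lem:rule}
The affine map $c\mapsto\big(\int_\Om\psi^0[c]\,\p_xg_i\big)_{2\le i\le K}$ is
invertible.
\end{Lem}

\begin{proof}
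Take $\tau=0$ and $c$ in the kernel, so that $\int_\Om\psi^0[c]\,\p_xg_c=0$. A
noncritical horizontal line meets $\Om$ in $p$ intervals, which we number from
west to east. Two consecutive intervals are separated by a single land mass.
Hence $g_c$ takes values $b_{l-1}$ and $b_l$ at the two ends of the $l$th
interval, with $b_0=b_p=0$. On this line
\[
\int\psi^0[c]\,\p_xg_c\,dx=\sum_{l=1}^pb_l(b_l-b_{l-1})
=\frac12\sum_{l=1}^p(b_l-b_{l-1})^2 .
\]
So all the $b_l$ vanish on almost every line. Each island is crossed by a set
of lines of positive measure, and therefore $c=0$.
\end{proof}

When there are islands, $\psi^0$ stands for $\psi^0[\bar c]$, which is written
$\psi^0+\sum\bar c_i\one_{B_i}$ in \cite{DSR}. We put $\bar c_1=0$.

\subsection{The approximation theorem}
Errors can be compared with the terms of the expansion only if these terms are
present. We call $\tau$ \emph{generic} if $\psi^0$ vanishes identically on no
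nonempty open set, has a nonzero jump across each segment of $\Sigma$, and is
identically equal to $\bar c_i$ on no arc of $C_i\cap\Gamma_{N,S}$ or
$C_i\cap\Gamma_W$. We say that $V\subset\Om$ \emph{borders}
$\Gamma\subset\p\Om$ if $V\supset\Om\cap B$ for some disc $B$ centred in the
relative interior of $\Gamma$.

\begin{Thm}\label{thm}
Assume (H1), (H2) and $\tau\in C^2(\overline\Om)$. Let $\psi$ solve \eqref{M},
or \eqref{Mi}--\eqref{compat} if there are islands. There is a function
\[
\papp=\pint+\psi_{E,W}+\psi_{N,S}+\psig ,
\]
with all four terms in $H^2(\Om)$, such that $\papp=\bar c_i$ and
$\p_n\papp=0$ on $C_i$, the remainder $L\papp-\tau$ is admissible, and
\begin{equation}\label{global}
\|\psi-\papp\|_{L^2}+\E^{1/2}\|\psi-\papp\|_{H^2}+\|\psi-\psi^0\|_{L^1}
+|c-\bar c|=o(\E^{1/8}).
\end{equation}
The terms have the following structure.
\begin{itemize}
\item $\pint=\psi^0$ where $\delta\ge\E^{1/4}|\ln\E|$, and
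$\|\pint-\psi^0\|_{L^2}=O(\E^{1/8})$.
\item $\psi_{E,W}=\psi_E+\psi_W$ consists of layers along $\Gamma_E$ and
$\Gamma_W$, of width $\lambda^{-1}=(\E/\gamma)^{1/3}$. At distance $z$ from the
coast, $|\psi_{E,W}|\le|\ln\E|\,e^{-\lambda z/2}$.
\item $\psi_{N,S}$ and $\psig$ are layers of width $\E^{1/4}$: up to
$o(\E^{1/8})$ in $L^2$, each is a sum over $j$ of fixed $L^2$ functions of
$(x,(y-y_j)/\E^{1/4})$. They vanish at distance greater than
$\E^{1/4}|\ln\E|$ from $\Gamma_{N,S}$ and from $\Sigma$ respectively.
\end{itemize}
Let $V\subset\Om$ be open and nonempty. In each line below, the first estimate
holds for every $\tau$, and the second for generic $\tau$.
\begin{enumerate}
\item[(i)] Interior. If $V\Subset\Om$ and $\overline V\cap\Sigma=\emptyset$,
\[
\|\psi-\psi^0\|_{L^2(V)}=o(\E^{1/8})=o(\|\psi^0\|_{L^2(V)}).
\]
\item[(ii)] Detached layers. If $V\Subset\Om$ and $V\cap\Sigma\ne\emptyset$,
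\begin{align*}
\|\psi-\pint-\psig\|_{L^2(V)}&=o(\E^{1/8})=o(\|\psig\|_{L^2(V)}),\\
\|\psi-\pint-\psig\|_{H^2(V)}&=o(\E^{-3/8})=o(\|\pint+\psig\|_{H^2(V)}).
\end{align*}
\item[(iii)] North and South layers. If $V$ borders $\Gamma_{N,S}$ and lies at
positive distance from $\Gamma_E\cup\Gamma_W\cup\Sigma$,
\begin{align*}
\|\psi-\psi^0-\psi_{N,S}\|_{L^2(V)}&=o(\E^{1/8})=o(\|\psi_{N,S}\|_{L^2(V)}),\\
\|\psi-\psi_{N,S}\|_{H^2(V)}&=o(\E^{-3/8})=o(\|\psi_{N,S}\|_{H^2(V)}).
\end{align*}
\item[(iv)] West layer. If $V$ borders $\Gamma_W$,
\[
\|\psi-\psi_W\|_{H^2(V)}=O(\E^{-3/8})=o(\|\psi_W\|_{H^2(V)}).
\]
\end{enumerate}
\end{Thm}

\begin{Rmk}[Comparison with \cite{DSR}]
Theorem~2 of \cite{DSR} assumes (H1)--(H4) and $\tau\in W^{4,\infty}$. We have
made two points of its wording precise.

First, it only asks $\overline V$ to meet or to avoid the relevant arcs. This
has to be read as above. A cusp touching the coast may contain an arbitrarily
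small part of a layer, and a set reaching an end point of $\Gamma_W$ may
contain part of the much stronger West layer. Estimate \eqref{global} is of
course valid on every $V$.

Second, genericity serves there to exclude vanishing terms. For this purpose
one must require $\psi^0\not\equiv0$ on $V$ in (i), and compare the trace of
$\psi^0$ on an island with $\bar c_i$. Each of (i)--(iv) uses only the part of
the definition that concerns its own term in $V$.
\end{Rmk}

\subsection{Plan}
Section~\ref{sec:multi} introduces the profiles, proves the density lemma and
removes the islands. Section~\ref{sec:constr} defines $\papp$.
Section~\ref{sec:conv} estimates the remainders and completes the proof.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Multiscale analysis}\label{sec:multi}

Except in paragraph~\ref{ssec:reduction}, we work from now on with the
\emph{homogeneous problem}. This is \eqref{M} in a domain that may have
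islands, with $c=\bar c=0$ and with $\psi^0$ given by \eqref{sverdrup}. We fix
an even function $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$
on $[-1,1]$.

\subsection{The East and West profile}
Let $z$ be the distance to $\p\Om$, and $s$ the arc length of the nearest
boundary point. For some $z_0>0$, the pair $(s,z)$ is a $C^3$ system of
coordinates on the closed collar $\{z\le2z_0\}$. Functions of $s$ are regarded
as functions on the collar. We have $\p_xz=-\cos\theta$. Define
\[
\lambda:=\Big(\frac\gamma\E\Big)^{1/3},\qquad Z:=\lambda z,\qquad
w(Z):=e^{-Z/2}\Big(\cos\frac{\sqrt3Z}2+\frac1{\sqrt3}\sin\frac{\sqrt3Z}2\Big).
\]
All derivatives of Munk's profile $w$ are $O(e^{-Z/2})$, and
\begin{equation}\label{w}
w^{(4)}=w',\qquad w(0)=1,\qquad w'(0)=0,\qquad\eps^4\lambda^3=\gamma .
\end{equation}

\subsection{The North, South and detached layers}
Fix a critical latitude $y_j$ and put $Y=(y-y_j)/\eps$. The objects defined
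here depend on $j$, which we usually omit. They do not depend on $\eps$.

\subsubsection{The scaled domain}
The set $\p\Om\cap\{y=y_j\}$ is a finite union of disjoint points and segments.
Call \emph{nodes} the abscissas $x_0>\dots>x_N$ of these points and of the ends
of these segments, and put $I_k=(x_k,x_{k-1})$. Define
\[
J_k:=\begin{cases}
\R&\text{if }I_k\times\{y_j\}\subset\Om,\\
(0,\infty)&\text{if }I_k\times\{y_j\}\text{ is a coast with $\Om$ above it},\\
(-\infty,0)&\text{if }I_k\times\{y_j\}\text{ is a coast with $\Om$ below it},\\
\emptyset&\text{otherwise},
\end{cases}
\qquad D:=\bigcup_{k=1}^NI_k\times J_k .
\]
Functions on $D$ are extended by zero to $\R^2$.

The same domain can be described by cells. A cell $Q$ that ends at latitude
$y_j$ has there an \emph{edge} $e_Q=(x_W(y_j),x_E(y_j))$, possibly empty. Put
$H_Q=(0,\infty)$ if $Q$ lies above the line, and $H_Q=(-\infty,0)$ if it lies
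below. The edges on one side of the line are disjoint. A point $x$ lies in one
of them exactly when $\Om$ contains a small open half-disc centred at $(x,y_j)$
on that side. Hence the ends of a nonempty edge are nodes, and $J_k$ contains
one of the two half-lines exactly when that half-line is $H_Q$ for a cell with
$I_k\subset e_Q$. In particular $D$ is, up to a null set, the disjoint union of
the sets $e_Q\times H_Q$. By continuity of $x_W$ and $x_E$,
\begin{equation}\label{limdom}
\one_Q(x,y_j+\eps Y)\longrightarrow\one_{e_Q\times H_Q}(x,Y)
\quad\text{almost everywhere as }\eps\to0 .
\end{equation}
On $e_Q\times H_Q$, the function $\psi^0(x,y_j+\eps Y)$ tends to
\[
P(x,Y):=-\int_x^{\sup e_Q}\tau_j(x')\,dx',\qquad\tau_j(x):=\tau(x,y_j).
\]
Note that $P$ depends on $Y$ only through its sign.

Finally, let $G_k$ be the union of the $H_Q$ over the cells with $x_k\in e_Q$.
This is the part of the vertical line $x=x_k$ that is not blocked by a coast.
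We have $G_0=G_N=\emptyset$.

\subsubsection{The scaled equation}
Let $\cL=\p_x-\p_Y^4$, acting on each strip of $D$ separately, and let
\[
\cV:=\prod_kL^2(I_k;H^2_0(J_k)),\qquad\cV':=\prod_kL^2(I_k;H^{-2}(J_k)).
\]
We use the following classical facts, due to J.-L.~Lions
(\cite[Chapters 1 and 3]{LM}; see also \cite[Theorem~10.9]{Br}). Let $I$ be a
bounded interval, and $J$ a line or a half-line. Consider the functions in
$L^2(I;H^2_0(J))$ whose $x$ derivative lies in $L^2(I;H^{-2}(J))$. They belong
to $C(\overline I;L^2(J))$, and any two of them satisfy
$\frac d{dx}(U,W)_{L^2}=\langle\p_xU,W\rangle+\langle\p_xW,U\rangle$. Given
$F\in L^2(I;H^{-2}(J))$ and a value in $L^2(J)$ at the right end of $I$, the
equation $\cL U=F$ has exactly one solution in this class. It depends
continuously on the data in $L^2(I;H^2_0)\cap C(\overline I;L^2)$.

Apply this on $I_1,I_2,\dots$ in turn. For every $F\in\cV'$ we obtain a unique
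$U\in\cV$ with
\begin{equation}\label{profile}
\cL U=F,\qquad U(x_k-0)=\one_{G_k}\,U(x_k+0)\quad(0\le k<N),
\end{equation}
and $\|U\|_{\cV}\le C\|F\|_{\cV'}$. From now on $U$ is the solution for
\begin{equation}\label{F}
F:=\chi(Y)\tau_j(x)-\chi^{(4)}(Y)P,\qquad\text{and we put}\qquad
\Phi:=U-\chi(Y)P .
\end{equation}
The function $\Phi$ is the profile of the horizontal layers. It satisfies
$\cL\Phi=0$ for $Y\neq0$, and it cancels the traces and the jumps of $\psi^0$
on $Y=0$. We write $\p_Y^2\Phi$ for the $L^2$ function $\p_Y^2U-\chi''P$.

Let $D^{N,S}$ be the union of the strips for which $J_k$ is a half-line. Let
$D^\Sigma$ be the union of those with $J_k=\R$ and $G_{k-1}\ne\emptyset$. If
$J_k=\R$, then $x_E=x_{k-1}$ on $I_k\times\{y_j\}$, while its limits from above
and below are the right ends of the two edges that contain $I_k$. Both equal
$x_{k-1}$ exactly when $G_{k-1}=\emptyset$. So the strips of $D^\Sigma$
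correspond to the segments of $\Sigma$. On any remaining strip, $P$ has no jump
and vanishes at $x_{k-1}$. There $\chi P$ solves the same Cauchy problem as
$U$, whence
\begin{equation}\label{suppPhi}
\Phi=0\quad\text{outside }D^{N,S}\cup D^\Sigma .
\end{equation}

\subsubsection{Approximation by simple profiles}

\begin{Def}
A \emph{simple profile} is a function on $D$ of the form
\begin{equation}\label{simple}
S=\varphi+\sum_Q\one_{e_Q\times H_Q}\Theta_Q,\qquad
\varphi\in C_c^\infty(D),\quad
\Theta_Q\in C_c^\infty\big((-\infty,\sup e_Q)\times H_Q\big),
\end{equation}
where the sum runs over the cells with a nonempty edge.
\end{Def}

\begin{Lem}\label{lem:dense}
There are simple profiles $U^m$ such that $\cL U^m\to F$ in $\cV'$ and
$U^m\to U$ in $\cV$.
\end{Lem}

\begin{proof}
Simple profiles lie in $\cV$ and satisfy the conditions at the nodes in
\eqref{profile}. Indeed, if $I_{k+1}\subset e_Q$, there are two cases. Either
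$x_k\in e_Q$, and then $H_Q\subset G_k$ and $S$ is continuous across
$\{x_k\}\times H_Q$. Or $x_k=\sup e_Q$, and then $H_Q\cap G_k=\emptyset$ and
$S(x_k-0)=0$ on $H_Q$. Thus $\|S-U\|_\cV\le C\|\cL S-F\|_{\cV'}$, and it
suffices to show that the functions $\cL S$ are dense in $\cV'$.

Let $W\in\cV$ satisfy $\langle\cL S,W\rangle=0$ for every simple $S$. By the
Hahn--Banach theorem, we must show that $W=0$. Taking $S=\varphi$ gives
$\p_xW=-\p_Y^4W$ on each strip. So $\p_xW\in\cV'$, and the hypothesis becomes
\[
\sum_k\Big[(S,W)_{L^2(J_k)}\Big]_{x=x_k+0}^{x=x_{k-1}-0}=0 .
\]
Let $I_k\subset e_Q$. We can choose $\Theta_Q$ equal to any element of
$C_c^\infty(H_Q)$ at $x=x_k$, and to zero at the other nodes. This shows that,
on $H_Q$, we have $W(x_k+0)=W(x_k-0)$ if $x_k\in e_Q$, and $W(x_k+0)=0$ if
$x_k=\inf e_Q$. Hence $\|W(x)\|_{L^2}$ does not increase when $x$ crosses a
node from left to right, and it vanishes at $x_N+0$. Between nodes,
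$\frac d{dx}\|W\|_{L^2}^2=-2\|\p_Y^2W\|^2_{L^2}\le0$. Therefore $W=0$.
\end{proof}

\subsection{Removing the islands}\label{ssec:reduction}
We show that Theorem~\ref{thm} for the homogeneous problem implies the general
case. For fixed $c$, let $\psi[c]$ solve \eqref{Mi}, and let $\tilde\psi[c]$
solve the homogeneous problem with forcing $\tau-\p_xg_c$. The Sverdrup flow of
the latter is $\psi^0[c]-g_c$. By Lemma~\ref{lem:stab},
$\|\psi[c]-g_c-\tilde\psi[c]\|_\eps=O(\E)$. The same lemma and \eqref{global},
applied to $\tilde\psi[c]$, then give
\begin{equation}\label{fixedc}
\|\psi[c]\|_\eps=O(1),\qquad\|\psi[c]-\psi^0[c]\|_{L^1}=o(\eps^{1/2}).
\end{equation}
By elliptic regularity, $\psi[c]\in H^4(\Om)$. Multiply \eqref{Mi} by $g_i$ and
integrate by parts. Since $g_i$ is locally constant near $\p\Om$ and
$\int_{C_i}n=0$, condition \eqref{compat} is equivalent to
\[
\int_\Om\psi[c]\,(\p_xg_i+\E\Delta^2g_i)=\beta_i\qquad(2\le i\le K).
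\]
This system is affine in $c$. By \eqref{fixedc}, its coefficients differ by
$o(\eps^{1/2})$ from those of \eqref{rule}. By Lemma~\ref{lem:rule} it has a
unique solution, and $|c-\bar c|=o(\eps^{1/2})$. Since $\psi[c]$ is affine in
$c$, the first bound in \eqref{fixedc} gives
\[
\|\psi-g_{\bar c}-\tilde\psi[\bar c]\|_\eps=o(\eps^{1/2}).
\]
Now take the approximate solution for $\tilde\psi[\bar c]$ and add $g_{\bar c}$
to its interior term. The remainder changes by $O(\E)$ in $L^2$. The function
$g_{\bar c}$ cancels in all the $L^2$ errors, and it is $O(1)$ in $H^2$. The
flow $\psi^0[\bar c]-g_{\bar c}$ has the same jumps as $\psi^0[\bar c]$, and
its trace on $C_i$ is $\psi^0[\bar c]-\bar c_i$. So every assertion of the
theorem carries over.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Building the approximate solution}\label{sec:constr}

\emph{Until paragraph~\ref{ssec:diag}, the index $m$ is fixed and $\eps\to0$.
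Constants, and the required smallness of $\eps$, may depend on $m$.}

Given functions $A_j\in L^2(D_j)$, one for each critical latitude, we write
\[
[A]_\eps(x,y):=\sum_jA_j\Big(x,\frac{y-y_j}\eps\Big),\qquad
f\approx A\iff\|f-[A]_\eps\|=o(\eps^{1/2}).
\]
Clearly $\|[A]_\eps\|\le\eps^{1/2}\sum_j\|A_j\|_{L^2}$.

\subsection{The interior flow with its horizontal layers}
Write $U^m_j$ in the form \eqref{simple}, and transplant it to $\Om$ cell by
cell:
\[
u_j(x,y):=\varphi\Big(x,\frac{y-y_j}\eps\Big)
+\sum_Q\one_Q(x,y)\,\Theta_Q\Big(x,\frac{y-y_j}\eps\Big).
\]
Then set
\begin{equation}\label{u}
u:=\big(1-\chi(\delta/\eps)\big)\psi^0+\sum_ju_j .
\end{equation}

\begin{Lem}\label{lem:u}
The function $u$ belongs to $C^2(\overline\Om)$ and equals $\psi^0$ where
$\delta\ge C\eps$. It vanishes on $\Gamma_E$. There is $\eta\in(0,1)$,
independent of $\eps$, such that $u$ and $\nabla u$ vanish on
$\p\Om\cap\{\delta\le2\eta\eps\}$. Moreover
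\begin{equation}\label{est:u}
|u|+|\p_xu|\le C,\qquad|D^lu|\le C(\delta+\eps)^{-l}\quad(l=1,2),
\end{equation}
and, with $e_y=(0,1)$,
\begin{equation}\label{prof:u}
\begin{gathered}
u-\psi^0\approx U^m-\chi P,\qquad\p_xu-\tau\approx\p_xU^m-\chi\tau_j,\\
\eps^2D^2u\approx(\p_Y^2U^m-\chi''P)\,e_y\otimes e_y .
\end{gathered}
\end{equation}
\end{Lem}

\begin{proof}
For small $\eps$, the first term of $u_j$ has compact support in
$\Om\cap\{\delta\le C\eps\}$. For a suitable $\eta$, the term attached to $Q$
is supported in $\{3\eta\eps\le\delta\le C\eps\}$, so $\one_Q$ creates no
discontinuity in $\Om$. This term vanishes near the East side of $Q$, because
$x_E(y)\to\sup e_Q$ as $y\to y_j$. Together with \eqref{est:psi0}, these facts
prove everything up to \eqref{est:u}.

Consider the functions $\p_x^k(\eps\p_y)^lu_j$, $\chi(\delta/\eps)\psi^0$,
$\chi''(\delta/\eps)\psi^0$ and $\chi(\delta/\eps)\tau$. Extend them by zero
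outside $\Om$ and, near $y_j$, express them in the variables $(x,Y)$. They are
bounded and supported in a fixed compact set. By \eqref{limdom}, they converge
almost everywhere, hence in $L^2$, to $\p_x^k\p_Y^lU^m$, $\chi P$, $\chi''P$
and $\chi\tau_j$ on $D$, and to zero elsewhere. This proves the first two
relations in \eqref{prof:u}. In the third, we must still bound the terms where
a derivative falls on $\psi^0$. By \eqref{est:psi0} they are at most
$C\eps^2\omega(\delta)\delta^{-2}\one_{\delta\ge\eps}$, whose squared norm is
at most
\[
C\eps\int_1^\infty\omega(\eps t)^2\,t^{-4}\,dt=o(\eps).\qedhere
\]
\end{proof}

\subsection{Lifting the East and West boundary conditions}
On the collar, let $\rho(s):=\delta(y(s))$ be the value of $\delta$ at the
nearest boundary point. Define
\begin{equation}\label{psiEW}
\zeta:=1-\chi\Big(\frac\rho{\eta\eps}\Big),\qquad
a:=u\,\zeta\,\chi\Big(\frac z{z_0}\Big),\qquad
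\psi_{E,W}:=-a\,w(\lambda z),
\end{equation}
with $a=0$ outside the collar, and set
\[
\papp:=u+\psi_{E,W}.
\]
The support of $\zeta$ in $\p\Om$ is a compact subset of
$\Gamma_E\cup\Gamma_W$. So $\psi_{E,W}\in C^2(\overline\Om)$, and it splits as
$\psi_E+\psi_W$ according to the position of $s$. Near a boundary point with
$\rho>2\eta\eps$ we have $\papp=u\,(1-w(\lambda z))$, which vanishes to second
order by \eqref{w}. At the other boundary points $u$ itself does. Thus
$\papp\in H^2_0(\Om)$.

\subsection{The four terms}
It remains to name the pieces of $u$. Let $\bar P(x)$ be equal to $P$ on
$D^{N,S}$, and to the mean of the two values of $P(x,\cdot)$ on $D^\Sigma$.
Choose $\xi^m\in C_c^\infty(\bigcup I_k)$ with $0\le\xi^m\le1$ and $\xi^m\to1$
pointwise on $\bigcup I_k$. Put
\begin{equation}\label{pieces}
\begin{gathered}
\psi_{N,S}:=\big[\xi^m(x)(U^m-\chi\bar P)\one_{D^{N,S}}\big]_\eps,\qquad
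\psig:=\big[\xi^m(x)(U^m-\chi\bar P)\one_{D^\Sigma}\big]_\eps,\\
\pint:=u-\psi_{N,S}-\psig .
\end{gathered}
\end{equation}
The two profiles in brackets have compact support. They are $C^2$ except on the
segments $I_k\times\{0\}$ that correspond to coasts, where they are $C^2$ from
the side of $\Om$. Hence the three functions lie in $H^2(\Om)$. Also,
$\psi_{N,S}$ and $\psig$ vanish at distance greater than $C\eps$ from
$\Gamma_{N,S}$ and from $\Sigma$ respectively.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convergence}\label{sec:conv}

\subsection{The remainder due to the interior flow and the horizontal layers}

\begin{Prop}\label{prop:hor}
There is a constant $C_0$, independent of $m$, such that
\[
\|Lu-\tau\|_*\le C_0\,\eps^{1/2}\sum_j\|\cL U_j^m-F_j\|_{\cV_j'}
+o(\eps^{1/2}).
\]
\end{Prop}

\begin{proof}
Let $v\in H^2_0(\Om)$ with $\|v\|_\eps\le1$. Extend it by zero to an element of
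$H^2(\R^2)$, and put $W_j(x,Y)=v(x,y_j+\eps Y)$. If $I_k\times\{y_j\}$ is a
coast, then $v$ vanishes on its landward side, so $W_j(x,\cdot)\in H^2_0(J_k)$
for almost every $x\in I_k$. Thus the restriction of $W_j$ to $D_j$ lies in
$\cV_j$, and by scaling $\|W_j\|_{\cV_j}\le C_0\eps^{-1/2}$. Using
\eqref{prof:u} and then \eqref{F}, we find, uniformly in $v$,
\begin{align*}
\langle Lu-\tau,v\rangle
&=\int_\Om(\p_xu-\tau)\,v-\int_\Om\eps^2D^2u:\eps^2D^2v\\
&=\eps\sum_j\int_{D_j}\Big((\p_xU_j^m-\chi\tau_j)W_j
-(\p_Y^2U_j^m-\chi''P_j)\,\p_Y^2W_j\Big)+o(\eps^{1/2})\\
&=\eps\sum_j\langle\cL U_j^m-F_j,W_j\rangle+o(\eps^{1/2}).
\end{align*}
In the last step, $\chi''P_j$ is smooth in $Y$ because $\chi''$ vanishes
near $0$.
\end{proof}

\subsection{The remainder due to the East and West layers}

\begin{Prop}\label{prop:lat}
We have
\begin{equation}\label{est:lat}
\|L\psi_{E,W}\|_*+\|\psi_{E,W}\|+\|\psi_E\|_\eps
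+\eps^2\|D^2\psi_W\|_{L^2(\{z\ge\sqrt\eps\})}=o(\eps^{1/2}).
\end{equation}
\end{Prop}

\begin{proof}
We work in the part of the collar where $\rho\ge\eta\eps$, which contains the
support of $a$.

\smallskip\noindent\emph{First step: the layer is thinner than $\eps$.}
If $\rho\le\sqrt\eps$, then $\eps/\gamma\le\rho/(\eta\gamma)$. If
$\rho\ge\sqrt\eps$, then $\eps/\gamma\le\sqrt\eps\,\rho/\gamma$. By
Lemma~\ref{lem:geom} both bounds tend to zero uniformly, so
\[
h_\eps:=\sup\frac1{\eps\lambda}=\sup\Big(\frac\eps\gamma\Big)^{1/3}
\longrightarrow0 .
\]
In particular $\lambda\eps\ge1$ and $\lambda\rho\ge1$ for small $\eps$.

Write $f\lesssim g$ for $|f|\le C(1+Z)^Cg$. We claim that
\begin{equation}\label{key}
f\lesssim\frac{\eps^2\lambda}\rho\,e^{-Z/2}\quad\Longrightarrow\quad
\|f\|=o(\eps^{1/2}).
\end{equation}
Indeed, $\Gamma_E\cup\Gamma_W$ has finitely many arcs. On each of them $y$ is
monotone and $\gamma\,ds=|dy|$. Integrating first in $z$, we get
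\[
\|f\|^2\le C\int\frac{\eps^4\lambda}{\rho^2}\,ds
=C\int\frac{\gamma\,ds}{\lambda^2\rho^2}
\le C\eps^2h_\eps^2\int_{\eta\eps}^\infty\frac{dt}{t^2}\le C\eps h_\eps^2 .
\]

\smallskip\noindent\emph{Second step: derivatives.}
Lemma~\ref{lem:geom} gives
\[
|\nabla\lambda|\le C\lambda\frac{|\theta'|}\gamma\le C\lambda\frac\gamma\rho,
\qquad|D^2\lambda|\le C\frac\lambda{\gamma^2}\le C\frac\lambda{\rho^2}.
\]
Hence $\nabla Z-\lambda\nabla z\lesssim\gamma/\rho$ and
$D^2Z\lesssim\lambda/\rho$. Where $\zeta$ varies we have $\rho\asymp\eps$ and
$|\rho'|=\gamma$, so $\nabla\zeta\lesssim\gamma/\rho$ and
$D^2\zeta\lesssim\rho^{-2}$. Next,
$\rho\le\delta+z\le(\delta+\eps)(1+Z)$, so \eqref{est:u} gives
$D^lu\lesssim\rho^{-l}$ for $l\le2$. Also $|\p_xu|\le C\le C'\gamma/\rho$.
Altogether,
\[
D^la\lesssim\rho^{-l}\quad(l=0,1,2),\qquad\p_xa\lesssim\gamma/\rho .
\]
Since $u$ vanishes on $\Gamma_E$, integration along the normal also gives
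\begin{equation}\label{east}
a\lesssim\frac z\rho\lesssim\frac1{\lambda\rho}\qquad\text{when }s\in\Gamma_E .
\end{equation}
By the Leibniz rule and $\lambda\rho\ge1$, we obtain, for $l=0$ and $l=2$,
\begin{align}
D^2\big(a\lambda^lw^{(l)}(Z)\big)
-a\lambda^{l+2}w^{(l+2)}(Z)\,\nabla z\otimes\nabla z
&\lesssim\frac{\lambda^{l+1}}\rho\,e^{-Z/2},\label{hess}\\
\p_x\big(aw(Z)\big)+a\lambda\cos\theta\;w'(Z)
&\lesssim\frac\gamma\rho\,e^{-Z/2}.\label{dx}
\end{align}

\smallskip\noindent\emph{Third step: the remainder.}
We have $L(aw(Z))=r_2-\eps^4\Delta r_1$, where
\[
r_1:=\Delta(aw(Z))-a\lambda^2w''(Z),\qquad
r_2:=\p_x(aw(Z))-\eps^4\Delta\big(a\lambda^2w''(Z)\big).
\]
By \eqref{hess} with $l=0$, the claim \eqref{key} applies to $\eps^2r_1$. By
\eqref{hess} with $l=2$, \eqref{dx} and \eqref{w},
\[
r_2+a\lambda(\cos\theta+\gamma)\,w'(Z)\lesssim\frac\gamma\rho\,e^{-Z/2}.
\]
On the West side $\cos\theta+\gamma=0$. On the East side
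$a\lambda\gamma\lesssim\gamma/\rho$, by \eqref{east}. So
$r_2\lesssim\gamma\rho^{-1}e^{-Z/2}$ on both sides. Since
$\gamma\lambda^{-2}=\eps^4\lambda$, the claim \eqref{key} applies to
$\eps^{-2}z^2r_2$ as well.

Hardy's inequality states that
$\int_0^Rf^2z^{-4}dz\le\frac{16}9\int_0^R(f'')^2dz$ when $f(0)=f'(0)=0$. Used
on each normal, it gives $\|z^{-2}v\|_{L^2(\{z<2z_0\})}\le C\|D^2v\|$ for
$v\in H^2_0(\Om)$. Therefore
\[
\|L\psi_{E,W}\|_*\le C\big(\eps^{-2}\|z^2r_2\|+\eps^2\|r_1\|\big)
=o(\eps^{1/2}).
\]

We turn to the other three terms of \eqref{est:lat}. First,
$\|\psi_{E,W}\|^2\le C\int\lambda^{-1}ds\le C\eps h_\eps$. Second, \eqref{key}
applies to $\eps^2D^2\psi_E$, by \eqref{east} and \eqref{hess}. Third,
$D^2\psi_W\lesssim\E^{-2/3}e^{-Z/2}$, and $Z\ge\eps^{-1/2}$ when
$z\ge\sqrt\eps$.
\end{proof}

\subsection{Choice of $m$ and global estimates}\label{ssec:diag}
Choose a decreasing sequence $\eps_m\to0$ such that the following holds at
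stage $m$ whenever $\eps\le\eps_m$. The construction of
Section~\ref{sec:constr} is valid. Its constants, and
$\sup|\psi_{E,W}|e^{\lambda z/2}$, are at most $|\ln\E|$. Each of the finitely
many terms $o(\eps^{1/2})$ in \eqref{prof:u} and in
Propositions~\ref{prop:hor} and~\ref{prop:lat} is at most $\eps^{1/2}/m$. So
is $\eps^2\|\nabla\p_x\psi_{N,S}\|$, which is $O(\eps^{3/2})$ for fixed $m$.

From now on we use the index $m$ when $\eps_{m+1}<\eps\le\eps_m$, so that
$m\to\infty$ as $\eps\to0$. Estimate \eqref{est:lat} remains true. By
Lemma~\ref{lem:dense} and the two propositions,
$\|L\papp-\tau\|_*=o(\eps^{1/2})$. By Lemma~\ref{lem:stab}, the remainder is
admissible and
\begin{equation}\label{err}
\|\psi-\papp\|_\eps=o(\eps^{1/2}).
\end{equation}
Since $U^m\to U$ in $\cV$ and $\xi^m\to1$, we deduce from \eqref{prof:u},
\eqref{pieces} and \eqref{suppPhi} that
\begin{equation}\label{profs}
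\begin{aligned}
\psi_{N,S}&\approx\Phi\one_{D^{N,S}},&
\eps^2D^2\psi_{N,S}&\approx\p_Y^2\Phi\,\one_{D^{N,S}}\,e_y\otimes e_y,\\
\pint+\psig-\psi^0&\approx\Phi\one_{D^\Sigma},&\quad
\eps^2D^2(\pint+\psig)&\approx\p_Y^2\Phi\,\one_{D^\Sigma}\,e_y\otimes e_y,\\
\psig&\approx(U-\chi\bar P)\one_{D^\Sigma}.
\end{aligned}
\end{equation}
This completes the description of the four terms in Theorem~\ref{thm}. With
\eqref{est:lat} and \eqref{err}, it also gives
\begin{equation}\label{L2exp}
\psi-\psi^0\approx\Phi .
\end{equation}
Apply the Cauchy--Schwarz inequality to the $j$th term of $[\Phi]_\eps$,
separately inside and outside the band $|y-y_j|\le\sqrt\eps$. Its norm in
$L^1(\Om)$ is at most
\[
C\eps^{3/4}+C\eps^{1/2}\|\Phi_j\|_{L^2(\{|Y|\ge\eps^{-1/2}\})}=o(\eps^{1/2}).
\]
Together with \eqref{L2exp}, \eqref{err} and \eqref{interp}, this proves
\eqref{global}.

\subsection{Local estimates}
Let $f\approx A$. The change of variables $y=y_j+\eps Y$ gives two facts.
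\begin{itemize}
\item[(a)] If $V$ is at positive distance from every segment
$I_k\times\{y_j\}$ such that $A_j\not\equiv0$ on $I_k\times J_k$, then
$\|f\|_{L^2(V)}=o(\eps^{1/2})$.
\item[(b)] If $V\supset\{x\in I,\ y-y_j\in J_k,\ |y-y_j|<r\}$ for some interval
$I\subset I_k$ and some $r>0$, then
$\liminf\eps^{-1/2}\|f\|_{L^2(V)}\ge\|A_j\|_{L^2(I\times J_k)}$.
\end{itemize}

\subsubsection{Size of the errors}
The functions $\psi$, $\psi_{N,S}$ and $\pint+\psig$ are bounded in
$\|\cdot\|_\eps$. By \eqref{interp}, their $H^1(\Om)$ norms are
$O(\eps^{-1})=o(\E^{-3/8})$. So only second derivatives matter in the $H^2$
estimates of (ii) and (iii).

In (i)--(iii) the set $V$ is at positive distance from $\Gamma_W$. Hence
\eqref{est:lat} and \eqref{err} give
\[
\|\psi-u\|_{L^2(V)}+\eps^2\|D^2(\psi-u)\|_{L^2(V)}=o(\eps^{1/2}).
\]
In (i) and (ii), $\psi_{N,S}$ vanishes on $V$ for small $\eps$. In (i) and
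(iii), fact (a) applies to both relations in the second line of \eqref{profs}.
Since $u=\pint+\psig+\psi_{N,S}$, the first estimates in (i)--(iii) follow. For
(iv), we use \eqref{err}, \eqref{est:lat} and \eqref{profs}:
\[
\|\psi-\psi_W\|_{H^2(\Om)}\le\|\psi-\papp\|_{H^2}+\|\psi_E\|_{H^2}+\|u\|_{H^2}
=O(\eps^{-3/2}).
\]

\subsubsection{Size of the terms}
Let $\tau$ be generic. In (i), $\|\psi^0\|_{L^2(V)}$ is a positive constant.

In (ii) and (iii), $V$ contains a rectangle as in (b), with
$I\times J_k\subset D^\Sigma$ or $I\times J_k\subset D^{N,S}$ respectively. By
\eqref{profs}, it suffices to check that the relevant profiles do not vanish
identically on $I\times J_k$. Since $U(x,\cdot)\in H^2_0(J_k)$, the jump
(respectively the trace) of $\Phi$ on $Y=0$ is that of $-P$. It is not
identically zero on $I$, so $\Phi\not\equiv0$. Then $\p_Y^2\Phi\not\equiv0$
too, because a nonzero affine function is not square integrable on a half-line.
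In case (ii) we also have
\[
\cL(U-\chi\bar P)=\chi^{(4)}\,(\bar P-P)\not\equiv0\quad\text{on }I\times\R,
\]
so $U-\chi\bar P\not\equiv0$ there. The $L^2$ norms on the right of (ii) and
(iii) are therefore at least $\E^{1/8}/C$, and the $H^2$ norms are at least
$\E^{-3/8}/C$.

In (iv), $V$ contains a set $\{s\in\Gamma,\ 0<z<r\}$, with $\Gamma$ a compact
arc of $\Gamma_W$ and $r<z_0$, on which $\delta$ and $|\psi^0|$ are bounded
below. For small $\eps$ we have $\psi_W=-\psi^0w(\lambda z)$ on this set,
whatever $m$ is, and $\lambda\asymp\E^{-1/3}$. Thus
\[
\Delta\psi_W=-\psi^0\lambda^2w''(\lambda z)+O(\lambda e^{-\lambda z/4})
\]
there, and $\|\psi_W\|_{H^2(V)}\ge\E^{-1/2}/C$. Theorem~\ref{thm} is
proved.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion: scope of the argument}

The function $\papp$ depends on the choice of the $U^m$, but its leading part
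does not. By \eqref{L2exp}, the first correction to the Sverdrup flow in $L^2$
is the profile $\Phi$ of \eqref{profile}--\eqref{F}. This profile is
independent of $\E$ and of the order of contact between the coast and its
horizontal tangents.

Assumption (H3) of \cite{DSR} forbids a detached layer to run into another
horizontal piece of coast. In \eqref{profile}, such a layer is simply the
initial value for the next strip. Assumption (H4) imposes a high order of
contact where a layer detaches, in order to control derivatives of that layer.
Simple profiles are smooth, so the question does not arise.

The price of the density argument is that it gives no rate in the symbols
$o(\cdot)$. Theorem~2 of \cite{DSR} states none either, although its
construction is quantitative. As in \cite{DSR}, the East layer lies below the
accuracy of the estimates, so nothing is asserted about its true shape.
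Rectangles and periodic channels are the subject of a separate proposition of
\cite{DSR}, and we have not considered them.

\end{document}
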